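\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\unvd}{unvd}
\newcommand{\ra}{\rightarrow}

\title{Short proofs of the Dross--Havet bounds\\ on the unavoidability of oriented trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dross and Havet proved that every oriented tree of order $n\ge2$ is $(\frac{21}{8}n-\frac{47}{16})$-unavoidable in tournaments, and gave four further bounds involving the number $k$ of leaves. We give short self-contained proofs of all five. The main simplification is that the leaves of a tree can be attached, by one application of Hall's theorem, to any copy of the rest of the tree lying in the middle of a median order. The proofs also yield the better bounds $(120n-166)/47$, for $n\ge3$, and $n+133k-153$.
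\end{abstract}

\section{Introduction}

For an acyclic digraph $D$, let $\unvd(D)$, the {\bf unavoidability} of $D$, be the least $m$ such that every tournament on $m$ vertices has a subdigraph isomorphic to $D$. We call $D$ {\bf $x$-unavoidable} if $\unvd(D)\le x$; here $x$ need not be an integer.

For oriented paths, Thomason~\cite{Tho} showed that one spare vertex is always enough. For oriented trees it is not: an out-star of order $n$ does not fit in a regular tournament of order $2n-3$. Sumner (see~\cite{RW}) conjectured that this is the worst case, and Havet and Thomass\'e (see~\cite{Hav}) proposed a refinement.

\begin{conjecture}[Sumner]\label{conj:S}
If $A$ is an oriented tree of order $n\ge2$, then $\unvd(A)\le 2n-2$.
\end{conjecture}

\begin{conjecture}[Havet and Thomass\'e]\label{conj:HT}
If moreover $A$ has $k$ leaves, then $\unvd(A)\le n+k-1$.
\end{conjecture}

H\"aggkvist and Thomason~\cite{HaT} obtained a bound linear in $n$, and one of the form $n+g(k)$. Havet and Thomass\'e~\cite{HT} brought median orders into the subject, and El Sahili~\cite{ElS} used them to reach $3n-3$. K\"uhn, Mycroft and Osthus~\cite{KMO} settled Conjecture~\ref{conj:S} for large $n$ by the regularity method. This paper is about the following results, which hold for every $n$.

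\begin{theorem}[Dross and Havet~\cite{DH}]\label{thm:DH}
Let $A$ be an oriented tree with $n\ge2$ nodes and $k$ leaves. Then
\begin{enumerate}
\item[\rm(a)] $\unvd(A)\le n+k-1$ if $A$ is an arborescence;
\item[\rm(b)] $\unvd(A)\le \frac32n+\frac32k-2$;
\item[\rm(c)] $\unvd(A)\le \frac92n-\frac52k-\frac92$ if $n\ge3$;
\item[\rm(d)] $\unvd(A)\le \frac{21}8n-\frac{47}{16}$;
\item[\rm(e)] $\unvd(A)\le n+144k^2-280k+124$.
\end{enumerate}
\end{theorem}

The bound (d) towards Sumner's conjecture is the outcome of (a)--(c). Its hardest ingredient is (c), proved in~\cite{DH} by a three-phase embedding algorithm. Ai and Lian~\cite{AL} recently refined the analysis of that algorithm, replacing (c) by $4n-2k-4$ and (d) by $\lceil(18n-23)/7\rceil$. Benford and Montgomery~\cite{BM} replaced (e) by $n+Ck$ for some $C<500$. Both papers build on the arguments for (a) and (b), and both proofs of (e) rest on Thomason's theorems about paths with prescribed ends.

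\subsection{Our results}

We prove all of Theorem~\ref{thm:DH}, quoting no result other than Hall's theorem. Sections~\ref{sec:arbo}, \ref{sec:few} and~\ref{sec:many} establish, in turn, the next three statements.

\begin{theorem}\label{thm:arbo}
If $A$ is an arborescence with $n$ nodes, $k$ of which have no son, then $\unvd(A)\le n+k-1$.
\end{theorem}

\begin{theorem}\label{thm:few}
If $A$ is an oriented tree with $n\ge2$ nodes and $k$ leaves, then $2\unvd(A)\le 3n+3k-7$.
\end{theorem}

\begin{theorem}\label{thm:many}
If $A$ is an oriented tree with $n\ge3$ nodes and $k$ leaves, then $\unvd(A)\le 4n-2k-4$.
\end{theorem}

They imply (a), (b) and (c), the last because $k\le n-1$ when $n\ge3$. Part (d) follows at once.

\begin{corollary}\label{cor:main}
Every oriented tree $A$ of order $n\ge2$ satisfies $\unvd(A)\le\frac{21}8n-\frac{47}{16}$.
\end{corollary}
\begin{proof}
If $n=2$, then $\unvd(A)=2$. Otherwise $7\unvd(A)\le2(3n+3k-7)+3(4n-2k-4)=18n-26$, which is stronger than required.
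\end{proof}

The main new step is Lemma~\ref{lem:leaves}, which replaces the three-phase algorithm. It bounds $\unvd(A)$ in terms of the unavoidability of the tree left when the leaves are deleted, and it does not depend on how that smaller tree is embedded. The leaf clusters, forward embeddings, optimised roots and pairing of unused vertices with leaves of~\cite{DH,AL} are therefore not needed. Using the lemma twice improves the coefficient $18/7\approx2.571$ of~\cite{AL} to $120/47\approx2.553$.

\begin{theorem}\label{thm:120}
Every oriented tree $A$ of order $n\ge3$ satisfies $\unvd(A)\le(120n-166)/47$.
\end{theorem}

Section~\ref{sec:veryfew} is devoted to the following bound. It implies (e), as $144k^2-413k+277>0$ for $k\ge2$.

\begin{theorem}\label{thm:veryfew}
If $A$ is an oriented tree with $n\ge2$ nodes and $k$ leaves, then $\unvd(A)\le n+133k-153$.
\end{theorem}

Several ideas below are borrowed. The greedy procedure of Section~\ref{sec:arbo}, the count inside one interval in Lemma~\ref{lem:sweep}, and the embedding in Section~\ref{sec:few} are those of Dross and Havet; we only shorten the analysis. Finishing a tree embedding with Hall's theorem is a standard device, although we have not seen it used as in Lemma~\ref{lem:leaves}. In Section~\ref{sec:veryfew}, the reduction to stubs by duplicating leaves comes from~\cite{DH}, while the levels and the two connecting lemmas are streamlined from~\cite{BM}. The new point there is that an observation on four vertices can replace Thomason's theorems.

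\section{Definitions and preliminaries}

As in~\cite{DH}, trees have {\bf nodes} and tournaments have {\bf vertices}. We write $|A|$ for the order of $A$, and $x\ra y$ when $x$ dominates $y$. A leaf is an {\bf out-leaf} if its arc enters it and an {\bf in-leaf} otherwise. In a rooted tree, the {\bf sons} of a node are its neighbours farther from the root. An arc is {\bf upward} if it points away from the root and {\bf downward} otherwise. An {\bf out-arborescence} has only upward arcs, an {\bf in-arborescence} has only downward arcs, and both are called {\bf arborescences}. Reversing all arcs of a digraph does not change its unavoidability; we refer to this as {\bf duality}.

We label the vertices of a tournament $T$ by consecutive integers, increasing from left to right, and intervals such as $(x,y]$ are intervals of integers. The labelling is a {\bf local median order}~\cite{HT} if, for all $x<y$,
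\begin{equation}\tag{M}
x\text{ dominates at least half of }(x,y],\quad\text{and}\quad y\text{ is dominated by at least half of }[x,y).
\end{equation}
A labelling with the largest number of arcs from left to right has this property: otherwise moving $x$ just after $y$, or $y$ just before $x$, would increase that number. All our tournaments are labelled by a local median order, starting at $1$ unless stated otherwise.

To avoid running out of vertices during a construction, we {\bf pad} $T$: every other integer is added as a new vertex, and every arc with a new end goes from left to right. This preserves (M). A copy of a tree in the padded tournament is a copy in $T$ as soon as its vertices lie in $T$.

Hall's theorem~\cite{Hall} states that a finite family of finite sets has distinct representatives if, for every $j$, the union of any $j$ of the sets has at least $j$ elements.

\section{Unavoidability of arborescences}\label{sec:arbo}

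A {\bf sweep} is a process of the following kind in a padded tournament. At the start, a finite non-empty set of vertices is {\bf taken} and the others are {\bf free}. The taken vertices, including those taken along the way, are visited from left to right. The visit of $x$ consists of one of two operations.
\begin{itemize}
\item[(S1)] For some $d\ge0$, take the first $d$ free out-neighbours of $x$ to its right. They are the {\bf children} of $x$, and $x$ is their {\bf parent}.
\item[(S2)] Take finitely many arbitrary free vertices to the right of $x$. They get no parent.
\end{itemize}
Operation (S2) is used only in Section~\ref{sec:veryfew}. A taken vertex is {\bf barren} if it has no child. A free vertex is {\bf skipped} if it lies between a parent and one of its children.

\begin{lemma}\label{lem:sweep}
At any stage of a sweep, there are fewer skipped vertices than barren vertices.
\end{lemma}
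\begin{proof}
The last taken vertex is barren and lies to the right of all skipped vertices. So it suffices to show that, for each $i$, the interval $(-\infty,i]$ contains at least as many barren as skipped vertices. This is clear for small $i$. We use induction on $i$, and may assume that $i$ is skipped.

Let $x<i$ be the last vertex with a child to the right of $i$, and let $X$ be the set of its out-neighbours in $(x,i]$. By (S1), all of $X$ was taken by the end of the visit of $x$. Hence no vertex of $X$ has a parent to the right of $x$, and so none is a descendant of another. By the choice of $x$, all their descendants lie in $(x,i]$. Each vertex of $X$ is barren or has a barren descendant, so $(x,i]$ contains at least $|X|$ barren vertices. By (M), at least half of $(x,i]$ is thus barren, and at most half is skipped. The induction hypothesis for $(-\infty,x]$ completes the proof.
\end{proof}

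If a sweep starts from a single vertex $x_0$ and uses only (S1), then every free vertex between $x_0$ and the last taken vertex is skipped. Therefore, if it takes $t$ vertices besides $x_0$ and ends with $b$ barren vertices, then
\begin{equation}\label{eq:span}
\text{all taken vertices lie in }[x_0,\;x_0+t+b-1].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:arbo}]
By duality, let $A$ be an out-arborescence. Embed its root at $1$ and sweep from there. When visiting the image of a node, take one child for each of its sons and embed the sons at these children. By \eqref{eq:span} with $t=n-1$ and $b=k$, the resulting copy of $A$ lies in $[1,n+k-1]$.
\end{proof}

\section{Unavoidability of trees with few leaves}\label{sec:few}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Root $A$ at a leaf. Let $u$ and $d$ be the numbers of upward and downward arcs, so $u+d=n-1$. Let $p$ be the number of tails of upward arcs, and $q$ the number of heads of downward arcs. Each of the $n-k+1$ nodes having a son is counted by $p$ or $q$, so $p+q\ge n-k+1$.

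Deleting the upward arcs splits $A$ into $u+1$ in-arborescences, which we call {\bf pieces}. Every piece other than the one containing the root {\bf hangs} from a node, by an upward arc from that node to the root of the piece. Let $\ell(B)$ be the number of nodes of a piece $B$ with no son in $B$, and put $m(B)=|B|+\ell(B)-1$. By Theorem~\ref{thm:arbo}, any $m(B)$ vertices contain a copy of $B$. Moreover,
\[
\sum_B\bigl(\ell(B)-1\bigr)=(n-q)-(u+1)=d-q .
\]

Sweep from the padding vertex $0$. At $0$, take $m(B_0)$ children, where $B_0$ is the piece containing the root, and embed $B_0$ among them. At the image of a node $a$, take a separate group of $m(B)$ children for each piece $B$ hanging from $a$, and embed $B$ in its group. At any other vertex, take nothing. The image of $a$ dominates all its children, so this produces a copy of $A$ to the right of $0$.

Besides $0$, the sweep takes the $n$ images and $d-q$ unused vertices. The barren vertices are the unused ones and $n-p$ of the images. By \eqref{eq:span},
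\[
\unvd(A)\le 2n-1-p+2(d-q).
\]
By duality, also $\unvd(A)\le 2n-1-q+2(u-p)$. Adding the two inequalities gives
\[
2\unvd(A)\le 6n-4-3(p+q)\le 3n+3k-7.\qedhere
\]
\end{proof}

\section{Unavoidability of trees with many leaves}\label{sec:many}

Call a node an {\bf out-support} if it is adjacent to an out-leaf, and an {\bf in-support} if it is adjacent to an in-leaf. A node may be both.

\begin{lemma}\label{lem:leaves}
Let $A$ be an oriented tree of order $n\ge3$ with $s^+$ out-supports and $s^-$ in-supports, and let $H$ be obtained from $A$ by deleting its leaves. Then
\[
\unvd(A)\le\unvd(H)+2n-s^+-s^-.
\]
\end{lemma}
\begin{proof}
Let $A$ have $k^+$ out-leaves and $k^-$ in-leaves, and set
\[
h=|H|,\qquad w=\unvd(H),\qquad \alpha=2k^-+h-s^-,\qquad \beta=2k^++h-s^+ .
\]
Then $\alpha+w+\beta$ is the claimed bound. Label a tournament of this order by $[1-\alpha,w+\beta]$; it is not padded in this proof. Embed $H$ in $[1,w]$ in any way, let $U$ be its image, and identify the nodes of $H$ with their images.

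The {\bf candidates} of an out-leaf attached to $x$ are the out-neighbours of $x$ in $(x,w+\beta]\setminus U$. Those of an in-leaf attached to $y$ are the in-neighbours of $y$ in $[1-\alpha,y)\setminus U$. By Hall's theorem, it suffices to show that every non-empty set $Z$ of leaves has at least $|Z|$ candidates in total. Let $Z^+$ and $Z^-$ be the sets of out-leaves and in-leaves in $Z$.

Suppose $Z^+\ne\emptyset$. Let $x$ be the rightmost support of a leaf of $Z^+$, and $P$ the set of candidates of that leaf. Let $e^+$ be the number of out-supports to the right of $x$. Each of them has an out-leaf outside $Z$, so $|Z^+|\le k^+-e^+$. The number $u=|U\cap(x,w]|$ satisfies $u\le w-x$ and $u\le h-s^++e^+$. Thus, by (M),
\[
|P|\ \ge\ \frac{w+\beta-x}2-u\ \ge\ \frac{\beta-u}2\ \ge\ k^+-\frac{e^+}2\ \ge\ |Z^+| .
\]
Symmetrically, if $Z^-\neq\emptyset$, let $y$ be the leftmost support of a leaf of $Z^-$, let $Q$ be the set of candidates of that leaf, and let $e^-$ be the number of in-supports to the left of $y$. Then $|Z^-|\le k^--e^-$ and $|Q|\ge|Z^-|$.

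We are done if $Z^+$ or $Z^-$ is empty, and also if $y\le x$, since $P$ and $Q$ are then disjoint. Assume $x<y$. The out-neighbours of $x$ to its right and the in-neighbours of $y$ to its left have at most $y-x-1$ vertices in common. Hence, by (M),
\[
|P\cup Q|\ \ge\ \frac{w+\beta-x}2+\frac{y-1+\alpha}2-(y-x-1)-h\ =\ \frac{\alpha+\beta+x+(w+1-y)}2-h .
\]
Counting out-supports in $[1,x]$ and in-supports in $[y,w]$ gives $x\ge s^+-e^+$ and $w+1-y\ge s^--e^-$. Consequently $|P\cup Q|\ge k^++k^--\frac12(e^++e^-)\ge|Z|$.
\end{proof}

If $A$ is not a star, then $H$ has $h=n-k\ge2$ nodes, and each of its $k_H$ leaves is a support. So
\begin{equation}\label{eq:rec}
\unvd(A)\le 2n+\unvd(H)-k_H .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Suppose that $A$ is a star with $k^+$ out-leaves and $k^-$ in-leaves; by duality, $k^+\ge1$. In a tournament of order $2n-2=4n-2k-4$, some vertex has $2k^-$ vertices to its left and $2k^+-1$ to its right. By (M), it is the centre of a copy of $A$.

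Otherwise, \eqref{eq:rec} and Theorem~\ref{thm:few} give $\unvd(A)\le2n+\frac12(3h+k_H-7)\le 2n+2h-\frac72$. Since $\unvd(A)$ is an integer, it is at most $2n+2h-4=4n-2k-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:120}]
For stars, $2n-2\le(120n-166)/47$ as $n\ge3$. Let $A$ be another tree. If $h\ge3$, then Theorems~\ref{thm:few} and~\ref{thm:many} give
\[
7\unvd(H)\le3(3h+3k_H-7)+(4h-2k_H-4)=13h+7k_H-25,
\]
and the resulting inequality also holds if $h=2$. By \eqref{eq:rec}, $7\unvd(A)\le27n-13k-25$. With Theorem~\ref{thm:few}, we get $47\unvd(A)\le3(27n-13k-25)+13(3n+3k-7)=120n-166$.
\end{proof}

\section{Unavoidability of trees with very few leaves}\label{sec:veryfew}

A node is {\bf flat} if it has degree $2$, and is a {\bf branch-node} if it has degree at least $3$. A {\bf turn} is a flat node that is a source or a sink. It is {\bf loose} if both its neighbours are flat. A {\bf twin} of a leaf is a new leaf attached to the same node by an arc of the same direction.

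Fix $k\ge2$. Let $\mathcal A_k$ be the class of oriented trees with at most $2k$ leaves and at most $2k-2$ branch-nodes in which every leaf is adjacent to a branch-node. A {\bf stub} is a tree of $\mathcal A_k$ with no loose turn. Theorem~\ref{thm:veryfew} is the combination of the next two lemmas.

\begin{lemma}\label{lem:reduc}
Let $g\ge0$. If $\unvd(S)\le|S|+g$ for every stub $S$, then $\unvd(A)\le|A|+g+k+1$ for every oriented tree $A$ with $k$ leaves.
\end{lemma}

\begin{lemma}\label{lem:stub}
Every stub $S$ satisfies $\unvd(S)\le|S|+132k-154$.
\end{lemma}

\subsection{Reducing to stubs}

\begin{proof}[Proof of Lemma~\ref{lem:reduc}]
The case of a single arc is trivial. Any other tree with $k$ leaves has at most $k-2$ branch-nodes, so giving each leaf a twin turns it into a member of $\mathcal A_k$ with $k$ more nodes. It is thus enough to prove that $\unvd(A)\le|A|+g+1$ for all $A\in\mathcal A_k$. We use induction on $|A|$, and may assume that $A$ is not a stub.

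Choose a loose turn $t$ and a component $A_2$ of $A-t$ so that $|A_2|$ is minimum, and let $A_1$ be the other component. The neighbour $u_i$ of $t$ in $A_i$ is a leaf of $A_i$. Let $B_i$ be $A_i$ together with a twin $u_i'$ of $u_i$.

Both $B_i$ belong to $\mathcal A_k$. Indeed, the neighbour of $u_i$ in $A_i$ is not a leaf of $A$, because $u_i$ is flat, and so it is a branch-node of $B_i$. Thus $B_i$ has two new leaves, both adjacent to a branch-node, and at most one new branch-node. In exchange, $A_{3-i}$ contains a leaf of $A$, hence a branch-node, hence at least two leaves of $A$. Moreover, $B_2$ is a stub: a loose turn of $B_2$ would be a loose turn of $A$ cutting off a proper part of $A_2$.

A tournament of order $|A|+g+1$ contains $B_1$ by induction. There remain $|B_2|+g$ vertices, and they contain $B_2$. Name the two images of $u_i,u_i'$ as $x_i,y_i$ so that $x_i\ra y_i$; either can serve as the image of $u_i$. By duality, assume that $t$ is a sink. If $y_1\ra y_2$, embed $(u_1,t,u_2)$ at $(y_1,y_2,x_2)$. Otherwise, embed it at $(x_1,y_1,y_2)$. In both cases we obtain a copy of $A$.
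\end{proof}

\subsection{Unavoidability of stubs}

We first prove two connecting lemmas, which are versions of lemmas of Benford and Montgomery~\cite{BM}.

\begin{lemma}\label{lem:jump}
If $F\subseteq(x,y)$ and $y-x\ge6|F|+6$, then there are $a,b\in(x,y)\setminus F$ with $x\ra a\ra b\ra y$.
\end{lemma}
\begin{proof}
Put $N=y-x-1$. In $(x,y)\setminus F$, let $X$ be the set of out-neighbours of $x$ and $Y$ the set of in-neighbours of $y$. By (M), each has size at least $N/2-|F|$. Suppose that no arc goes from $X$ to $Y$; in particular, $|X\cap Y|\le1$.

Let $R$ be a maximal interval of $(x,y)\setminus X$, and $z$ the vertex just before it. Either $z\in X$, or $z=x$ and its out-neighbours in $R$ belong to $F$. In both cases $z$ dominates no vertex of $R\cap Y$, so $|R|\ge2|R\cap Y|$ by (M). Summing over $R$ gives $N-|X|\ge2(|Y|-1)$. Hence $N\ge3(N/2-|F|)-2$, that is, $N\le6|F|+4$, a contradiction.
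\end{proof}

\begin{lemma}\label{lem:link}
Let $I,G,J$ be consecutive intervals of a tournament, in this order, and let $C\subseteq J$. For $1\le j\le r$, let $x_j\in I$, $y_j\in C$ and $\ell_j\ge4$, and put $p=\sum_j(\ell_j-1)$. If
\[
|G|\ge p+|I|+6|C|+15r,
\]
then there are directed paths $P_j$ of length $\ell_j$ from $x_j$ to $y_j$ whose interiors are pairwise disjoint subsets of $(G\cup J)\setminus C$.
\end{lemma}
\begin{proof}
We grow the paths from their origins by a sweep in which $I$ is initially taken. When a vertex $v$ is visited, each path $P_j$ that currently ends at $v$ and has length less than $\ell_j-3$ is extended to its own child of $v$. If instead $v$ is the end of a path $P_j$ of length $\ell_j-3$, then $v\notin I$ and no other path ends at $v$. In that case we complete $P_j$ by $v\ra a\ra b\ra y_j$, where $a,b\in(v,y_j)\setminus C$ are free, and we take $a$ and $b$ by (S2).

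We check that this completion is always possible. At that moment, at most $p$ vertices outside $I$ are taken. At most $|I|+3r$ vertices are barren, since each path contains at most three outside $I$. Every free vertex between $I$ and $v$ is skipped, because $P_j$ passes over it. By Lemma~\ref{lem:sweep}, $v$ is among the first $p+|I|+3r$ vertices of $G$, and so $y_j-v\ge6|C|+12r$.

Each of the other $r-1$ paths has at most two taken vertices to the right of $v$: its current end, or the two vertices that completed it. So the set $F$ of vertices of $(v,y_j)$ that are taken or belong to $C$ has size at most $|C|+2r-2$, and Lemma~\ref{lem:jump} provides $a$ and $b$. All other internal vertices of $P_j$ lie after $I$ and no later than $v$, hence in $G$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stub}]
A {\bf segment} of $S$ is a path between two branch-nodes whose internal nodes are flat. There are at most $2k-3$ segments, and every flat node lies in one. If $(a_0,\dots,a_\ell)$ is a segment with $\ell\ge6$, then none of $a_2,\dots,a_{\ell-2}$ is a turn. So $a_1,\dots,a_{\ell-1}$ form a directed path of length at least $4$, which we call a {\bf thread}.

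Let $r$ be the number of threads. Deleting their internal nodes leaves a forest, the {\bf core}, of order $c$ say. A segment has two internal nodes in the core if it contains a thread, and at most four otherwise. Therefore
\[
c+2r\le2k+(2k-2)+4(2k-3)=12k-14 .
\]

As $S$ is a tree, we can assign {\bf levels} $1,\dots,\tau$ to the components of the core so that every thread goes from some level $t$ to level $t+1$. Let $c_t$ be the number of core nodes of level $t$. Let $r_t$ be the number of threads leaving level $t$, and $p_t$ their total number of internal nodes. In a tournament of order $|S|+132k-154$, choose consecutive intervals $I_1,G_1,I_2,\dots,G_{\tau-1},I_\tau$ with
\[
|I_t|=3c_t,\qquad |G_t|=p_t+3c_t+6c_{t+1}+15r_t .
\]
This is possible, since their total size is at most $(|S|-c)+12c+15r\le|S|+11(c+2r)$.

The part of the core of level $t$ is contained in an oriented tree of order $c_t$, so it embeds in $I_t$ by Theorem~\ref{thm:few} (trivially if $c_t=1$). Let $C_t$ be its image. For each $t<\tau$, Lemma~\ref{lem:link} applied to $I_t,G_t,I_{t+1}$ and $C_{t+1}$ embeds the threads leaving level $t$, with their internal nodes in $(G_t\cup I_{t+1})\setminus C_{t+1}$. These sets are disjoint from each other and from the image of the core, so we have a copy of $S$.
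\end{proof}

\section{Conclusion and further research}

Conjectures~\ref{conj:S} and~\ref{conj:HT} are not settled by these arguments. Because Lemma~\ref{lem:leaves} accepts any embedding of $H$, a better bound on $\unvd(H)$ transfers directly to $A$. For instance, if $2\unvd(A)\le3n+2k+O(1)$ held for all oriented trees, then \eqref{eq:rec} would give $\unvd(A)\le\frac72n-\frac32k+O(1)$, and together these would give $\frac{23}{10}n+O(1)$. In Theorem~\ref{thm:veryfew} we preferred a short proof to a small constant, and the coefficient $133$ is far from the conjectured value $1$.

\end{document}
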